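# The sharp position of the front in the doubly nonlocal Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelshtein, Kondratiev and Tkachov located the front of the doubly nonlocal Fisher–KPP equation in $\mathbb R^d$ up to $o(t)$, under an ordering of the kernels that yields a comparison principle. For non-critical dispersal kernels we locate it up to $O(1)$, uniformly in the direction and without any ordering. The front lags behind the Wulff shape by $\frac{d+2}{2\lambda_*}\log t+O(1)$ if and only if the competition kernel has a finite second moment. In that case we also find the exact asymptotics of the leading edge. Under the ordering, the solution converges uniformly to minimal traveling waves, with a shift that depends continuously on the direction.

## 1. Introduction

We study
$$\partial_tu=J*u-mu-u\,(K*u),\qquad u(0,\cdot)=u_0,\qquad K=\kappa\delta_0+k(y)\,dy, \tag{1.1}$$
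on $\mathbb R^d$, $d\ge1$. The equation of [1] is the case $J=\varkappa^+a^+$, $k=\varkappa^-a^-$, $\kappa=0$. The local term was added in [2,3]. We always assume:

**(A)** $J,k\ge0$ are integrable, $\kappa\ge0$, and $0<m<\|J\|_1$. For some $\rho\in(0,1]$ we have $J\ge\rho$ on the ball $B_\rho$, and either $\kappa>0$ or $k\ge\rho$ on $B_\rho$. The datum $u_0\ge0$ is bounded, Borel, and not a.e. zero.

No symmetry or smoothness is assumed. For $p\in\mathbb R^d$ and $\xi\in S^{d-1}$ put
$$\theta=\frac{\|J\|_1-m}{K(\mathbb R^d)},\qquad H(p)=\int J(y)e^{p\cdot y}dy-m,\qquad c_*(\xi)=\inf_{\lambda>0}\frac{H(\lambda\xi)}{\lambda}.$$
The Wulff shape is $\Upsilon=\{v: v\cdot\xi\le c_*(\xi)\text{ for all }\xi\}$. Solutions with values in $[0,\theta]$ obey a comparison principle under the ordering condition

**(O)** $J\ge\theta k$ a.e.

### Previous results

*Equation (1.1).* Under (O) and further mild conditions, Finkelshtein, Kondratiev and Tkachov [1,2,3] proved that $c_*(\xi)$ is the minimal speed of monotone waves. For localized data $u_0\le\theta$, they proved that $u(t,tv)\to\theta$ inside $\Upsilon$ and $u(t,tv)\to0$ outside. The case of equal kernels is in [4]. The behavior near $t\,\partial\Upsilon$ and the convergence to waves are posed as open problems in [1, §6.2]. To our knowledge, $o(t)$ is still the best known precision when $k\ne0$.

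*Local competition.* For the Laplacian, the logarithmic delay is due to Bramson [5] and, for $d\ge2$, to Gärtner [6]; see also [7,8]. For nonlocal dispersal on the line, see Graham [9] and Roquejoffre [10]. Roquejoffre and Zhang [11] recently obtained the delay $\frac{d+2}{2\lambda_*}\log t$ and convergence to waves in $\mathbb R^d$, for smooth, even, compactly supported $J$ and a local KPP reaction.

*Nonlocal competition with the Laplacian, $d=1$.* After work of Hamel and Ryzhik [12] and Penington [13], Bouin, Henderson and Ryzhik [14] obtained Bramson's position up to $O(1)$ for even kernels with $\int_R^\infty k\le CR^{-a}$, $a>2$. They found larger delays for tails of order $R^{-a}$, $a\le2$.

### New results

Our main theorem assumes non-criticality:

**(N)** For each $\xi$, the infimum defining $c_*(\xi)$ is attained at some $\lambda_*(\xi)$, and there is $\lambda>\lambda_*(\xi)$ with $H(\lambda\xi)<\infty$ and $\sup_xu_0(x)e^{\lambda\xi\cdot x}<\infty$.

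For the kernel, this is the condition that distinguishes the class $\mathcal V_\xi$ in [1]. Assumption (N) holds, for example, if $J$ has all exponential moments and $u_0$ has compact support.

Put $p_\xi=\lambda_*(\xi)\xi$, $v_\xi=\nabla H(p_\xi)$ and $\Sigma_p=\nabla^2H(p)$. In §2 we fix a compact convex neighborhood $P$ of the points $p_\xi$ and a number $\eta>0$. Define
$$L(v)=\max_{p\in P}\,\bigl(p\cdot v-H(p)\bigr),\qquad z(t,x)=tL(x/t)+\nu\log t,\qquad \nu=\frac{d+2}2 .$$
Near $\Upsilon$, the function $L$ is the Legendre transform of $H$. Moreover $\Upsilon=\{L\le0\}$, and $v_\xi$ is the point of $\partial\Upsilon$ with outer normal $\xi$. The coordinate $z$ measures the distance to the delayed front: as $t\to\infty$,
$$z\Bigl(t,\;tv_\xi+\Bigl(s-\frac{d+2}{2\lambda_*(\xi)}\log t\Bigr)\xi\Bigr)\longrightarrow\lambda_*(\xi)\,s. \tag{1.2}$$
Let $h(z)=(1+z_+)e^{-z_+}$.

**Theorem 1.** *Assume (A) and (N).*

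**(a)** *We have $u\le C\,h(z)$ for all $t\ge1$ and $x\in\mathbb R^d$.*

**(b)** *The following are equivalent:*

- *(i) $\int|y|^2k(y)\,dy<\infty$.*
- *(ii) There are $c,T>0$ such that $u\ge c\,h(z)$ whenever $t\ge T$ and $L(x/t)\le\eta/2$.*
- *(iii) There are $c,B,T>0$ such that $u\ge c$ whenever $t\ge T$ and $z\le-B$.*

**(c)** *Assume (i), and put $\ell=p_\xi\cdot(x-tv_\xi)$. The limit $D(\xi)=\lim_{t\to\infty}\int \ell e^{\ell}u\,dx$ exists, and*
$$\alpha(\xi)=\frac{2D(\xi)}{(p_\xi\cdot\Sigma_{p_\xi}p_\xi)\sqrt{\det(2\pi\Sigma_{p_\xi})}}$$
*is positive and continuous. Moreover,*
$$\frac{u(t,x)}{ze^{-z}}\to\alpha(\xi)\qquad\text{whenever }t\to\infty,\quad x/t\to v_\xi,\quad z(t,x)\to\infty .$$

**(d)** *Assume (O), which implies (i). For each $\xi$ there is a nonincreasing function $\Phi_\xi$, independent of $u_0$, with $\Phi_\xi(-\infty)=\theta$ and $\Phi_\xi(s)\sim se^{-s}$ at $+\infty$, such that $\Phi_\xi\bigl(\lambda_*(\xi)(x\cdot\xi-c_*(\xi)t)\bigr)$ solves the equation in (1.1). Choose $\xi=\xi(t,x)$ so that $v_\xi$ is a point of $\partial\Upsilon$ nearest to $x/t$. Then*
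$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R^d}\ \bigl|u(t,x)-\Phi_{\xi}\bigl(z(t,x)-\log\alpha(\xi)\bigr)\bigr|=0 .$$

For example, if $k(y)\asymp|y|^{-d-2}(\log|y|)^{-b}$ at infinity, the front is at $z=O(1)$ exactly when $b>1$. Part (d) solves the open problem of [1] quoted above, for non-critical kernels.

At the linear scale we need neither (N) nor any moment condition.

**Theorem 2.** *Assume only (A). Then $u$ is bounded, and $\liminf_{t\to\infty}\inf_{t\mathcal C}u(t,\cdot)>0$ for every compact $\mathcal C\subset\operatorname{int}\Upsilon$. Under (O), $u(t,\cdot)\to\theta$ uniformly on $t\mathcal C$.*

We do not determine the delay when (N) or (i) fails. Without (O) we claim no convergence behind the front, where periodic steady states can exist [15]. For $k=0$, Theorem 1 removes the evenness, smoothness and compact support assumed in [11], but [11] allows more general local reactions.

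### Method

We use explicit barriers in the single variable $z$. They handle all directions at once and require no Dirichlet heat kernel estimates. The competition term is absorbed by superposing one barrier for each length scale of $K$, and this is where the second moment enters.

Several ideas are borrowed. The phase $tL(x/t)$ comes from the Hamilton–Jacobi approach [4]. Viewing the leading edge as a linear Dirichlet problem on the diffusive scale follows [16,17]. Lemma 2(i) and (ii) adapt ideas of [12] and [14], respectively. The Feynman–Kac formula was used for nonlocal competition in [13]. The moment $D$ is a deterministic analogue of the derivative martingale [18], and related identities appear in [19].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Preliminaries

### Geometry under (N)

Write $J_p(y)=J(y)e^{p\cdot y}$. The set
$$\mathcal D=\{p: H(p)<\infty,\ \sup_x u_0(x)e^{p\cdot x}<\infty\}$$
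is convex. By (N), its interior contains $0$, and hence every $p_\xi$. On this interior $H$ is smooth and $\Sigma_p=\int J_p(y)\,y\otimes y\,dy$ is positive definite.

Let $I(p)=p\cdot\nabla H(p)-H(p)$. Then $I(0)<0$, and
$$\frac d{d\lambda}I(\lambda\xi)=\lambda\,\xi\cdot\Sigma_{\lambda\xi}\xi>0,\qquad \frac d{d\lambda}\frac{H(\lambda\xi)}\lambda=\frac{I(\lambda\xi)}{\lambda^2}.$$
So $p_\xi$ is the only zero of $I$ on its ray. It is continuous in $\xi$ by the implicit function theorem.

Fix a compact convex $P\subset\operatorname{int}\mathcal D$ whose interior contains $0$ and all $p_\xi$. Uniformly in $p\in P$,
$$\int J_p(y)e^{c|y|}dy\le C,\qquad u_0(x)e^{p\cdot x}\le Ce^{-c|x|}. \tag{2.1}$$
Put $\Lambda=\max_P|p|$ and $2\eta=\min_{\partial P}I>0$. The function $L$ is convex, $\Lambda$-Lipschitz, and tends to infinity at infinity.

If the maximizer $p$ defining $L(v)$ lies on $\partial P$, then $p\cdot(v-\nabla H(p))\ge0$, so $L(v)\ge I(p)\ge2\eta$. On $\{L<2\eta\}$ the maximizer is therefore interior, and by concavity it is a maximizer over all of $\mathbb R^d$. On this set $L$ is smooth, and
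$$v=\nabla H(p),\qquad \nabla L(v)=p,\qquad \nabla^2L(v)=\Sigma_p^{-1},\qquad L(v)=I(p).$$
Hence $\Upsilon=\{L\le0\}$ and $\partial\Upsilon=\{L=0\}=\{v_\xi:\xi\in S^{d-1}\}$.

For $L(v)\le\eta$ put $Q_v(y)=L(v+y)-L(v)-\nabla L(v)\cdot y$. Uniformly in such $v$ and in $y\in\mathbb R^d$,
$$c\min(|y|^2,|y|)\le Q_v(y)\le C|y|^2,\qquad \bigl|Q_v(y)-\tfrac12y\cdot\Sigma_p^{-1}y\bigr|\le C|y|^3. \tag{2.2}$$
For small $y$ this is Taylor's formula. For other $y$ it follows from convexity and the Lipschitz bound. In particular, (1.2) holds.

### A priori estimates

**Lemma 1.** *Let $w$ be Borel on $[T,\infty)\times\mathbb R^d$, bounded on bounded time intervals, and locally Lipschitz in $t$. Suppose $w(T,\cdot)\le0$. Suppose also that, for each $x$, $\partial_tw\le J*w_++Cw$ for a.e. $t$ at which $w(t,x)>0$. Then $w\le0$.*

*Proof.* We have $w_+(t,x)\le\int_T^t(J*w_++Cw_+)(s,x)\,ds$. Iterate this inequality. ∎

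The lemma also holds on finite time intervals. Equation (1.1) is an ODE with locally Lipschitz right side in the space of bounded Borel functions. Let $\Gamma_t=e^{-mt}\sum_{n\ge0}t^nJ^{*n}/n!$. Lemma 1 gives $0\le u(t)\le\Gamma_t*u_0$, so the solution is global.

An *entire solution* will mean a bounded, uniformly continuous, nonnegative solution on $\mathbb R\times\mathbb R^d$.

**Lemma 2.** *Assume (A).*

*(i) $u\le M$ for some constant $M$.*

*(ii) For $t>0$, $u(t,\cdot)$ has positive infimum on compact sets. For each $\varepsilon>0$ there is $C_\varepsilon>0$ such that $K*u\le\varepsilon+C_\varepsilon u$ for $t\ge1$.*

*(iii) If $t_n\to\infty$ and $x_n\in\mathbb R^d$, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to an entire solution.*

*(iv) Under (N), $u(t,x)\le C(1+t)^{-d/2}e^{tH(p)-p\cdot x}$ for all $p\in P$ and $t\ge0$.*

*Proof.* (i) Let $a=\mathbf 1_{B_{\rho/2}}*u$. Then $\mathbf 1_{B_{\rho/2}}*(u\,K*u)\ge ca^2$. This follows from $k\ge\rho$ on $B_\rho$ or, if $\kappa>0$, from Cauchy–Schwarz. Thus $\partial_ta\le J*a-ca^2$, and Lemma 1 bounds $a$ by a large constant.

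Choose $N$ so that $J'=(J-N\mathbf 1_{B_N})_+$ has $\|J'\|_1\le m/2$. Since $a$ is bounded, so is $\mathbf 1_{B_N}*u$. Hence $\partial_tu\le C+J'*u-mu$. Apply Lemma 1 to $u-M$, with $M=\max(\sup u_0,2C/m)$.

(ii) By (i) and Lemma 1,
$$e^{-Cs}\,\Gamma_s*u(t)\le u(t+s)\le\Gamma_s*u(t).$$
By (A), for $s>0$ the measure $\Gamma_s$ dominates a positive multiple of Lebesgue measure on each ball. This gives the positivity, and also $u(t)\ge c_N\mathbf 1_{B_N}*u(t-1)$ for every $N$. Choose $N$ with $\|(k*\Gamma_1-N\mathbf 1_{B_N})_+\|_1\le\varepsilon/M$. Then
$$k*u(t)\le k*\Gamma_1*u(t-1)\le\varepsilon+(N/c_N)\,u(t).$$

(iii) The derivative $\partial_tu$ is bounded. The difference $w=u(t,x+y)-u(t,x)$ solves $\partial_tw=-bw+f$, where
$$b=m+k*u(t,x)+\kappa\bigl(u(t,x+y)+u(t,x)\bigr)\ge m$$
and $|f|\le C\omega(y)$, with $\omega(y)=\|J(\cdot+y)-J\|_1+\|k(\cdot+y)-k\|_1$. Hence $|w|\le Me^{-mt}+C\omega(y)$. Since $\omega(y)\to0$ as $y\to0$, the Arzelà–Ascoli argument applies. The limit solves the time-integrated equation by dominated convergence.

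(iv) Let $\mu^p_t=e^{-t\|J_p\|_1}\sum_n t^nJ_p^{*n}/n!$ be the compound Poisson law with jump measure $J_p$. By (2.1),
$$e^{p\cdot x-tH(p)}u(t,x)\le C\,(\mu_t^p*\chi)(x),\qquad \chi(x)=e^{-c\sum_i|x_i|}.$$
The Fourier transform $\hat\chi$ is bounded and integrable. By (A), $|\hat\mu^p_t(\omega)|\le e^{-ct\min(|\omega|^2,1)}$. Fourier inversion gives the claim. ∎

## 3. Barriers

From now on we assume (N), except in the proof of Theorem 2. For $t\ge1$ define
$$\mathcal LG=e^{z}\bigl(\partial_t-J*{}+m\bigr)(e^{-z}G),\qquad F=e^zu,\qquad V=K*u .$$
Then $(\mathcal L+V)F=0$. By Lemma 2(i) and (iv),
$$F\le Me^z,\qquad F\le Ct. \tag{3.1}$$

Lemma 1, applied to $-e^{-z}G$, gives the following linear comparison principle.

**(CP)** *Suppose $G\ge0$ at $t=T$ and outside a set $\Omega\subset[T,\infty)\times\mathbb R^d$. If $\mathcal LG\ge0$ in $\Omega$, or $(\mathcal L+V)G\ge0$ in $\Omega$, then $G\ge0$ for all $t\ge T$.*

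We use it only for linear combinations of $F$ and locally Lipschitz functions that are $O(1+z_+)$. These meet the regularity and boundedness requirements of Lemma 1.

Call $A\in C^2(\mathbb R^d)$ *$R$-admissible*, for $R\ge1$, if $|A|\le1$, $|\nabla A|\le R$ and $|\nabla^2A|\le R^2$. We write $Az_+$ for the function $A(x/t)\,z_+(t,x)$.

**Lemma 3.** *There are $t_0\ge3$ and $c_0,\gamma,C>0$ such that the following holds, with $E=t^{-1}\log t+e^{-\gamma z}$, at all points where $t\ge t_0$, $z\ge1$ and $L(x/t)\le\eta$.*

*(i) Let $f(t,z)$ be smooth for $z\ge0$. Suppose that $|f(t,0)|+|f_z|\le B$, and that $f_{zz}$ is nonpositive and nondecreasing in $z$. Then*
$$\mathcal L[f(t,z_+)]\ge f_t+\frac{zf_z-f}t-c_0f_{zz}-CBE .$$
*In particular, $|\mathcal L1|+|\mathcal Lz_+|\le CE$.*

*(ii) If $A$ is $R$-admissible, then $|\mathcal L(Az_+)|\le C(E+R/t+R^2z/t^2)$.*

*Proof.* Put $v=x/t$ and $p=\nabla L(v)$. Since $I(p)=L(v)\ge-\nu t^{-1}\log t$ and $I(0)<0$, we have $|p|\ge c$ if $t_0$ is large. Also $z\le Ct$ and $\partial_tz=-H(p)+\nu/t$. Set
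$$\Delta(y)=z(t,x)-z(t,x-y)=p\cdot y-tQ_v(-y/t),\qquad \tilde J=Je^{\Delta}\le J_p .$$
By (2.1) and (2.2),
$$\int(J_p-\tilde J)=\frac1{2t}\int J_p(y)\;y\cdot\Sigma_p^{-1}y\,dy+O(t^{-2})=\frac d{2t}+O(t^{-2}).$$
In the same way,
$$\int\tilde J(y)\,y\,dy=v+O(t^{-1}),\qquad \partial_tz+\int\tilde J\Delta=L(v)+O(t^{-1})=\frac zt+O\Bigl(\frac{\log t}t\Bigr). \tag{3.2}$$
Since $\nu-d/2=1$, the definition of $\mathcal L$ gives
$$\mathcal LG=\partial_tG+\int\tilde J(y)\,[G(t,x)-G(t,x-y)]\,dy-\bigl(t^{-1}+O(t^{-2})\bigr)G. \tag{3.3}$$

(i) Write $f(t,z)-f(t,(z-\Delta)_+)=f_z\Delta+e(y)$. If $\Delta\le z$, concavity gives $e\ge0$. Since $|p|\ge c$, there is a subset of $B_\rho$ of measure at least $c$ on which $c\le\Delta\le1$. On that subset $e\ge-\frac12\Delta^2f_{zz}(t,z)$.

If $\Delta>z$, then $|y|>z/\Lambda$ and $|e|\le2B\Lambda|y|$. By (2.1), these bounds give
$$\int\tilde Je\ge-c_0f_{zz}-CBe^{-\gamma z}.$$
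Insert this and (3.2) in (3.3), and use $|f|/t^2\le CB/t$. For the last assertion, take $f=\pm1$ and $f=\pm z$.

(ii) By (3.3),
$$\mathcal L(Az_+)=A\,\mathcal Lz_+-\frac zt\,v\cdot\nabla A(v)+\int\tilde J(y)\,[A(v)-A(v-y/t)]\,(z-\Delta)_+\,dy .$$
Replacing $(z-\Delta)_+$ by $z$ costs $O(R/t)$. By Taylor's formula and (3.2), the last two terms then cancel up to $O(R^2z/t^2)$. ∎

Let $\psi(s)=\sqrt{1+s}-1$. For $r\ge1$, $t\ge T\ge t_0$ and $z\ge0$, define
$$\Psi_r(t,z)=\frac t{t+r^2}\,r\,\psi(z/r)+N_0z\Bigl[(1+T/r^2)^{-1/4}-(1+t/r^2)^{-1/4}\Bigr],$$
$$S_r(t,z)=r^{1/2}z\,\bigl[(r+z)^{-5/2}+(r^2+t)^{-5/4}\bigr].$$
As a function of $(t,x)$, the symbol $\Psi_r$ means $\Psi_r(t,z_+)$. Note that $0\le\Psi_r\le(N_0+1)z_+$.

**Lemma 4.** *There are $N_0,c_1,C>0$, independent of $r$ and $T$, such that $\mathcal L\Psi_r\ge c_1S_r-CE$ in the region of Lemma 3, for $t\ge T$.*

*Proof.* Apply Lemma 3(i) to $f=\Psi_r$, with $B=N_0+1$. Put
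$$s=z/r,\qquad \tau=t/r^2,\qquad a=(1+s)^{-5/2},\qquad b=(1+\tau)^{-5/4}.$$
Then
$$r\Bigl(f_t+\frac{zf_z-f}t-c_0f_{zz}\Bigr)=\frac{\psi}{(1+\tau)^2}+\frac{N_0}4sb+\frac{s\psi'-\psi}{1+\tau}+\frac{c_0}4\,\frac{\tau}{1+\tau}\,(1+s)^{-3/2}.$$
We have $\psi\le sa^{1/5}$, $(1+s)^{-3/2}\ge sa$, $a\le a^{1/5}$ and $(1+\tau)^{-1}=b^{4/5}$. So the right side is at least
$$s\Bigl[\frac{N_0}4b+\frac{c_0}4a-\Bigl(1+\frac{c_0}4\Bigr)a^{1/5}b^{4/5}\Bigr].$$
By Young's inequality, for large $N_0$ this is at least $\frac{c_0}8s(a+b)=\frac{c_0}8\,rS_r$. ∎

For $R\ge R_0$ and $T\ge R^2$, where $R_0$ is a large constant, let
$$\Omega=\{(t,x): t\ge T,\ z\ge R,\ L(x/t)\le\eta\}.$$
In $\Omega$ we have $S_R\ge cR^{1/2}(z^{-3/2}+zt^{-5/4})$. By the weighted arithmetic–geometric mean inequality, the sum in parentheses dominates both $t^{-3/4}$ and $z^{1/2}/t$. Hence, in $\Omega$,
$$E\le CR^{-1/2}S_R,\qquad R/t+R^2z/t^2+ze^{-z/4}\le CS_R, \tag{3.4}$$
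with $C$ independent of $R$ and $T$.

## 4. Upper and lower bounds

### Proof of Theorem 1(a)

Take $R=R_0$ and $T=R^2$. By Lemmas 3 and 4 and (3.4), $\mathcal L(1+z_++\Psi_R)\ge0$ in $\Omega$. Also $\mathcal LF\le0$.

By (3.1), $F$ is bounded for $1\le t\le T$ and for $z\le R$. Where $L(x/t)>\eta$, we have $F\le Ct\le Cz/\eta$. So (CP) applies to $C'(1+z_++\Psi_R)-F$ when $C'$ is large. We obtain
$$F\le C(1+z_+)\qquad(t\ge1). \tag{4.1}$$
Together with $u\le M$, this proves (a). ∎

### A barrier that absorbs the competition

Put $r(y)=2\Lambda|y|$. If $r(y)\le z(t,x)$, then $z(t,x-y)\ge z(t,x)/2$. So (a) gives
$$V\le Ce^{-z/4}+M\,K\{y:r(y)>z\}\qquad(t\ge1,\ z>0). \tag{4.2}$$

**Lemma 5.** *Assume condition (i) of Theorem 1, and put $\varepsilon_R=\int_{r(y)>R}r(y)^2K(dy)$, so that $\varepsilon_R\to0$ as $R\to\infty$. For $R\ge R_0$ and $T\ge R^2$ there is a function $\Theta$ on $\{t\ge T\}$ such that*
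$$1+\min(z_+,R)\le\Theta\le C\Bigl(1+\sqrt{Rz_+}+\bigl(\varepsilon_R+(R^2/T)^{1/4}\bigr)z_+\Bigr), \tag{4.3}$$
*with $C$ independent of $R$ and $T$, and*
$$(\mathcal L+V)(\Theta+Az_+)\ge0\quad\text{in }\Omega,\ \text{ for every $R$-admissible }A. \tag{4.4}$$

*Proof.* For a constant $C_1\ge5$, set
$$\Theta=C_1\Bigl(1+\Psi_R+\int_{r(y)>R}r(y)^2\,\Psi_{r(y)}\,K(dy)\Bigr).$$
Since $t\ge R^2$,
$$\tfrac15\min(z_+,R)\le\Psi_R\le\sqrt{Rz_+}+N_0(R^2/T)^{1/4}z_+ .$$
This proves (4.3).

The quantities $\Psi_r/z$, $\partial_t\Psi_r/z$ and $\partial_z\Psi_r$ are bounded uniformly in $r\ge1$, so $\mathcal L$ passes under the integral. For $r\ge z$ we have $r^2S_r\ge2^{-5/2}z$. After enlarging $R_0$, Lemma 4 and (3.4) therefore give
$$\mathcal L\Theta\ge c\,C_1\bigl(S_R+z\,K\{r(y)>z\}\bigr)\quad\text{in }\Omega .$$
By Lemma 3(ii), (3.4) and (4.2), the right side is at least $|\mathcal L(Az_+)|+zV$ if $C_1$ is large. The choice of $C_1$ does not depend on $R$, $T$ or $A$. Since $V\Theta\ge0$ and $|A|\le1$, (4.4) follows. ∎

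### Proof that (i) implies (ii)

Fix a smooth $A$ with $0\le A\le1$, equal to $1$ on $\{L\le\eta/2\}$ and to $0$ on $\{L\ge\eta\}$. Choose $R$, then $T$, then $R_1\geq1$, so large that $A$ is $R$-admissible and $\Theta\le z/2$ for $z\ge R_1$.

The function $Az_+-\Theta$ is nonpositive outside $\Omega$. By Lemma 2(ii), $\varepsilon(Az_+-\Theta)\le F$ at $t=T$ for some $\varepsilon>0$. By (CP), and (4.4) for $-A$, this inequality persists for $t\ge T$. Thus
$$u\ge c\,ze^{-z}\qquad\text{for }t\ge T,\quad z\ge R_1,\quad L(x/t)\le\eta/2. \tag{4.5}$$

It remains to treat $z\le R_1$. Choose $\varepsilon'>0$ and $N$ with $\int_{B_N}J\ge m+2\varepsilon'$, and put $R_2=R_1+\Lambda N$. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,R_2]$ and to $0$ on $[R_2+1,\infty)$. Take $T_1\ge T$ so large that, for $t\ge T_1$, $z\le R_2+1$ implies $L(x/t)\le\eta/2$.

Put $\underline u=\delta\chi(z)$, with $0<\delta\le\varepsilon'/C_{\varepsilon'}$. By Lemma 2(ii) and (4.5), for small $\delta$ we have $\underline u\le u$ at $t=T_1$ and on $\{t\ge T_1,\ z\ge R_1\}$.

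Where $\underline u>u$, we therefore have $z<R_1$ and $u<\delta$. Hence $V\le2\varepsilon'$ there, and
$$\partial_tu\ge J*u-(m+2\varepsilon')u,\qquad \partial_t\underline u=0\le J*\underline u-(m+2\varepsilon')\underline u .$$
Lemma 1 gives $u\ge\underline u$ for $t\ge T_1$. This proves (ii). Clearly (ii) implies (iii). ∎

### Proof of the first assertion of Theorem 2

Boundedness is Lemma 2(i). The functions
$$H_n(p)=\int_{B_n}J(y)e^{p\cdot y}dy-m-1/n$$
are continuous and superlinear, and they increase to $H$. Since $\mathcal C\subset\operatorname{int}\Upsilon$, we have $H(p)>p\cdot v$ for all $v\in\mathcal C$ and all $p$. The decreasing compact sets $\{(v,p)\in\mathcal C\times\mathbb R^d:H_n(p)\le p\cdot v\}$ thus have empty intersection, so one of them is empty. Fix that $n$.

Let $\tilde u$ solve (1.1) with coefficients $J\mathbf 1_{B_n}$, $m+1/n$, $C_{1/n}\delta_0$ and datum $u(1,\cdot)\mathbf 1_{B_1}$. This problem satisfies (A), (N) and (i), and its function $L$ is negative on $\mathcal C$. By Lemmas 2(ii) and 1, $u(t+1,\cdot)\ge\tilde u(t,\cdot)$. The lower bound just proved, applied to $\tilde u$, gives the assertion. ∎

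## 5. The second moment is necessary

In this section we do not assume (i). Fix $\xi$, and write
$$p=p_\xi,\quad v=v_\xi,\quad y=x-tv,\quad \ell=p\cdot y,\quad w=e^\ell u,\quad q=Vw.$$
Since $p\cdot v=H(p)$,
$$\partial_tw=J_p*w-\|J_p\|_1w-q. \tag{5.1}$$
Since $p\in\operatorname{int}P$, Lemma 2(iv) gives $w\le Ce^{-c|x|}$ on bounded time intervals. Also $v=\int J_p(y)\,y\,dy$. Hence, for smooth $\varphi=\varphi(y)$ with bounded gradient,
$$\frac d{dt}\int w\varphi\,dx=\int w\,\mathcal A\varphi\,dx-\int q\varphi\,dx, \tag{5.2}$$
where
$$\mathcal A\varphi(y)=\int J_p(y')\bigl[\varphi(y+y')-\varphi(y)-y'\cdot\nabla\varphi(y)\bigr]dy'.$$

We have $z=\ell+\nu\log t+\beta$, where $\beta=tQ_v(y/t)\ge0$. By (2.2), for $t\ge1$,
$$c|y|/\sqrt t-c\le\beta\le C|y|^2/t .$$
Let $\phi(s)=1+s$ for $s\ge0$ and $\phi(s)=e^{s/2}$ for $s\le0$. Then $F\le C\phi(z)$ by Theorem 1(a), and $\phi(s+\beta)\le2e^{\beta/2}\phi(s)$. Therefore
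$$w=t^{-\nu}e^{-\beta}F\le Ct^{-\nu}\phi(\ell+\nu\log t)\,e^{-c|y|/\sqrt t}.$$
Put $\tilde w(t,Y)=t^{(d+1)/2}w(t,tv+\sqrt t\,Y)$. For $t\ge2$, the last bound gives
$$\tilde w(t,Y)\le C\bigl((p\cdot Y)_++t^{-1/2}\log t\bigr)e^{-c|Y|}, \tag{5.3}$$
$$\int w\,dx\le Ct^{-1/2},\qquad \int w\,\ell_-\,dx\le Ct^{-3/2}\log^3t. \tag{5.4}$$

**Lemma 6.** *We have $\int_0^\infty\!\int q\,|\ell|\,dx\,dt<\infty$. The limit $D(\xi)$ exists and equals $\int (w\ell)|_{t=0}\,dx-\int_0^\infty\!\int q\ell\,dx\,dt$.*

*Proof.* By (5.2), $\frac d{dt}\int w\ell=-\int q\ell$. By (5.4) and $q\le Cw$, the function $\int w\ell$ is bounded below and $\iint q\ell_-<\infty$. Hence $\iint q\ell_+<\infty$ as well. ∎

### Proof that (iii) implies (i)

For large $t$, consider the slab
$$|y|\le\sqrt t,\qquad -B'-1\le\ell+\nu\log t\le-B'.$$
Its volume is at least $ct^{(d-1)/2}$. If $B'$ is a large constant, then $z\le-B-\Lambda\rho$ on it. By (iii) and (A), $u\ge c$ and $V\ge c$ there, so $q\ge ct^{-\nu}$. Thus $\int q\,dx\ge ct^{-3/2}$.

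Now (5.2) with $\varphi=1$ gives $\int w\,dx\ge\int_t^\infty\!\int q\ge ct^{-1/2}$. In other words, $\int\tilde w\,dY\ge c$. By (5.3), there is $\delta>0$ such that, for large $t$, at least $c/2$ of this integral comes from
$$Z=\{Y: p\cdot Y\ge\delta,\ |Y|\le1/\delta\}.$$
Consequently, for large $t$,
$$\int_{tv+\sqrt tZ}w\,\ell\,dx\ge c. \tag{5.5}$$

Let $\mathcal K_\xi=\{y':y'\cdot\xi\ge|y'|/\sqrt d\}$. Take $x\in tv+\sqrt tZ$, and $y'\in\mathcal K_\xi$ with $N\sqrt t\le|y'|\le t/N$. If $N$ is a large constant and $t$ is large, then
$$z(t,x-y')\le C\sqrt t-c|y'|+C|y'|^2/t\le-B .$$
So (iii) gives
$$V(t,x)\ge c\,K\bigl(\mathcal K_\xi\cap\{N\sqrt t\le|y'|\le t/N\}\bigr).$$
Combine this with (5.5), Lemma 6 and Tonelli's theorem. For some $T'$ we get
$$\infty>\int_{T'}^\infty\!\!\int q\,\ell_+\,dx\,dt\ge c\int_{\mathcal K_\xi}\Bigl(\frac{|y'|^2}{N^2}-\max(T',N|y'|)\Bigr)_+K(dy').$$
Hence $K$ has a finite second moment on $\mathcal K_\xi$. The $2d$ cones with $\xi=\pm e_1,\dots,\pm e_d$ cover $\mathbb R^d$. This proves (i) and completes Theorem 1(b). ∎

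## 6. The leading edge

Assume (i), and keep the notation of §5. Write $\Sigma=\Sigma_p$, $\sigma^2=p\cdot\Sigma p$, $D=D(\xi)$ and $\alpha=\alpha(\xi)$.

**Lemma 7.** *For each $N$, as $T\to\infty$,*
$$\sup_{|x-Tv|\le N\sqrt T}|F(T,x)-\alpha z_+(T,x)|=o(\sqrt T).$$

*Proof.* At $x=Tv+\sqrt T\,Y$ we have $F/\sqrt T=e^\beta\tilde w(T,Y)$. Also $\beta\to\frac12Y\cdot\Sigma^{-1}Y$ and $z/\sqrt T\to p\cdot Y$, locally uniformly in $Y$. Let $g$ be the centered Gaussian density with covariance $\Sigma$. It suffices to show that
$$\tilde w(T,Y)\to2D\sigma^{-2}(p\cdot Y)_+\,g(Y)\quad\text{locally uniformly.} \tag{6.1}$$

*Step 1: weak convergence.* The linear involution $\mathcal Ry=y-2\sigma^{-2}(p\cdot y)\Sigma p$ satisfies $p\cdot\mathcal Ry=-p\cdot y$ and $\mathcal R\Sigma\mathcal R^{\mathsf T}=\Sigma$. Fix $\omega\in\mathbb R^d$, and put
$$b=\tfrac12\omega\cdot\Sigma\omega,\qquad \varphi_T(y)=\sqrt T\,\bigl(e^{i\omega\cdot y/\sqrt T}-e^{i\omega\cdot\mathcal Ry/\sqrt T}\bigr).$$
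Then $|\varphi_T|\le C|\ell|$, and $\varphi_T\to2i\sigma^{-2}(\omega\cdot\Sigma p)\,\ell$ pointwise. By Taylor's formula, $\mathcal A\varphi_T=-(b/T)\varphi_T+O(1/T)$ uniformly in $y$. So (5.2) and (5.4) give
$$e^b\int w\varphi_T\,dx\Big|_{t=T}=\int w\varphi_T\,dx\Big|_{t=0}-\int_0^Te^{bt/T}\!\int q\varphi_T\,dx\,dt+O(T^{-1/2}).$$
By Lemma 6 and dominated convergence, the right side tends to $2i\sigma^{-2}(\omega\cdot\Sigma p)D$. After rescaling, this says
$$\int\bigl[\tilde w(T,Y)-\tilde w(T,\mathcal RY)\bigr]e^{i\omega\cdot Y}dY\to2D\sigma^{-2}\int(p\cdot Y)\,g(Y)\,e^{i\omega\cdot Y}dY .$$
By (5.3), $\tilde w(T,\cdot)$ is bounded in $L^1\cap L^2$ and tends to $0$ in $L^2(\{p\cdot Y\le0\})$. Hence the convergence in (6.1) holds weakly in $L^2$.

*Step 2: smoothing.* We claim that, for bounded $f$ and $s>0$,
$$|\mu^p_s*f(x)-\mu^p_s*f(x')|\le C\sup|f|\,\bigl(|x-x'|/\sqrt s+e^{-cs}\bigr). \tag{6.2}$$
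We have $J_p\ge c\,j$ for a probability density $j=\chi^2$ with $\chi\in C_c^\infty(B_\rho)$. If $Y_1,\dots,Y_n$ are independent with density $j$, then
$$\int f\,\nabla j^{*n}=\mathbb E\Bigl[f(Y_1+\dots+Y_n)\,\frac1n\sum_{i=1}^n\frac{\nabla j}{j}(Y_i)\Bigr].$$
The variables $(\nabla j/j)(Y_i)$ are centered and square integrable. So $\|\nabla j^{*n}\|_1\le Cn^{-1/2}$. The law $\mu_s^p$ is the convolution of a probability measure with $e^{-cs}\sum_n(cs)^nj^{*n}/n!$. Averaging over $n$ gives (6.2).

*Step 3: equicontinuity.* Let $X$ be the compound Poisson process with jump measure $J_p$, and let $s=\varepsilon T$ with $0<\varepsilon\le\frac12$. The Feynman–Kac formula for (5.1) reads
$$w(T,x)=\mathbb E\Bigl[w(T-s,x-X_s)\exp\Bigl(-\int_0^sV(T-\tau,x-X_\tau)\,d\tau\Bigr)\Bigr].$$
Suppose $\ell(T,x)\ge2\delta\sqrt T$. Along the path, $\ell$ equals $\ell(T,x)-p\cdot(X_\tau-\tau v)$, a martingale with variance $\sigma^2\tau$. By Doob's inequality it stays above $\delta\sqrt T$ for $\tau\le s$, except with probability at most $\sigma^2\varepsilon/\delta^2$.

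As long as it does so, $z\ge\delta\sqrt T$, and (4.2) and (i) give $V\le C/z^2\le C/(\delta^2T)$. Also $w(T-s,\cdot)\le CT^{-(d+1)/2}$ by (5.3). Hence
$$\bigl|w(T,x)-\bigl(\mu_s^p*w(T-s,\cdot)\bigr)(x)\bigr|\le C\varepsilon\delta^{-2}T^{-(d+1)/2}.$$
With (6.2), for $p\cdot Y\ge2\delta$ and $p\cdot Y'\ge2\delta$ we obtain
$$|\tilde w(T,Y)-\tilde w(T,Y')|\le C\bigl(\varepsilon\delta^{-2}+\varepsilon^{-1/2}|Y-Y'|+e^{-c\varepsilon T}\bigr).$$
Since $\varepsilon$ is arbitrary, the weak convergence improves to uniform convergence on compact subsets of $\{p\cdot Y>0\}$. The region $\{p\cdot Y\le2\delta\}$ is controlled by (5.3). This proves (6.1). ∎

### Proof of Theorem 1(c)

We propagate Lemma 7 from one large time $T$ to all later times. By (4.1), $|F-\alpha z_+|\le C_2(1+z_+)$ for some $C_2\ge\max(1,|\alpha|)$.

Fix a smooth $\chi:\mathbb R^d\to[0,1]$ with $\chi(0)=0$, $|\nabla\chi|\le1$, $|\nabla^2\chi|\le1$, and $\chi=1$ outside a ball $B_N$. Fix $\varepsilon\in(0,1)$. For large $T$ put
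$$R=\varepsilon\sqrt T,\qquad A(v')=\chi\bigl(R(v'-v)\bigr).$$
Then $A$ is $R$-admissible. With $\Theta$ from Lemma 5, set
$$G_\pm=C_2(Az_++2\Theta)\pm(F-\alpha z_+).$$
We check the hypotheses of (CP) for large $T$.

- In $\Omega$, $(\mathcal L+V)G_\pm\ge0$. This is (4.4), applied to $A$ and to the constants $\mp\alpha/C_2$.
- Where $z\le R$, we have $\Theta\ge1+z_+$, so $G_\pm\ge0$.
- Where $A(x/t)=1$, we also have $G_\pm\ge0$. This covers the set $\{L(x/t)>\eta\}$, and the points with $t=T$ and $|x-Tv|>N\sqrt T/\varepsilon$.
- At the remaining points with $t=T$, Lemma 7 gives $|F-\alpha z_+|\le\min\bigl(R,C_2(1+z_+)\bigr)\le C_2\Theta$.

So $G_\pm\ge0$ for all $t\ge T$. Keep $T$ fixed, and let $t\to\infty$, $x/t\to v$ and $z\to\infty$. Then $A(x/t)\to0$, and (4.3) gives
$$\limsup|F/z-\alpha|\le C(\varepsilon_R+\sqrt\varepsilon).$$
Letting $T\to\infty$ and then $\varepsilon\to0$ proves that $F/z\to\alpha$. By (ii), $\alpha>0$.

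For continuity, let $\xi_n\to\xi$. Choose $t_n\ge n$ so large that $|F/z-\alpha(\xi_n)|\le1/n$ at $(t_n,t_nv_{\xi_n})$, where $z=\nu\log t_n$. Along this sequence $F/z\to\alpha(\xi)$. Hence $\alpha(\xi_n)\to\alpha(\xi)$. ∎

## 7. Convergence to traveling waves

Assume (O). Then $k\le J/\theta$, so (i) holds under (N).

Any sequence of translates of an entire solution has a subsequence converging locally uniformly to an entire solution. Also, by (A), an entire solution $U$ satisfies $K*U>0$ wherever $U>0$. The next lemma is a form of the classical sublinearity argument. It uses only (A) and (O).

**Lemma 8.** *(1) Every entire solution satisfies $U\le\theta$.*

*(2) Let $U_1,U_2$ be positive entire solutions with $\inf U_2/U_1>0$. Suppose that $\liminf U_2/U_1\ge1$ along every sequence on which $U_1\to0$. Then $U_1\le U_2$.*

*(3) An entire solution with positive infimum equals $\theta$.*

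*Proof.* (1) Suppose $M'=\sup U>\theta$. Passing to a limit of translates, we may assume that the supremum is attained. The kernel $J-\theta k$ is nonnegative and has integral $m+\theta\kappa$. At a maximum point we get the contradiction
$$0=\partial_tU=(J-\theta k)*U-mM'-\kappa M'^2-(M'-\theta)\,k*U\le-(M'-\theta)\,K*U<0.$$

(2) Suppose $a=\inf U_2/U_1<1$. By hypothesis, $U_1$ stays away from $0$ along a minimizing sequence. Passing to limits of translates, we may assume that $W=U_2-aU_1\ge0$ vanishes at a point where $U_1>0$. At that point,
$$0=\partial_tW=\bigl[J*W-U_2\,(k*W)\bigr]+(1-a)\,U_2\,(K*U_1).$$
The bracket is nonnegative by (1) and (O), and the last term is positive. This is a contradiction.

(3) Apply (2) with $U_1=\theta$, and use (1). ∎

### End of the proof of Theorem 2

Let $t_n\to\infty$ and $x_n\in t_n\mathcal C$. Apply the first assertion to a slightly larger compact set. It shows that every limit of $u(t_n+\cdot,x_n+\cdot)$ has positive infimum. By Lemma 8(3), every such limit equals $\theta$. ∎

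### Proof of Theorem 1(d)

Recall that $\ell=p_\xi\cdot x-tH(p_\xi)=\lambda_*(\xi)(x\cdot\xi-c_*(\xi)t)$. Let $\mathcal E_\xi$ be the class of entire solutions $U$ such that $U/h(\ell)$ lies between two positive constants and $U/(\ell e^{-\ell})\to1$ uniformly as $\ell\to\infty$. This class does not depend on $u_0$. By Lemma 8(2), it has at most one element.

Take any sequence with
$$t_n\to\infty,\qquad x_n/t_n\to v_\xi,\qquad z(t_n,x_n)\to\zeta\in\mathbb R. \tag{7.1}$$
Such sequences exist by (1.2). Since $\nabla_xz=\nabla L$ and $\partial_tz=-H(\nabla L)+\nu/t$, we have $z(t_n+t,x_n+x)\to\zeta+\ell(t,x)$.

Let $U$ be a limit of $u(t_n+\cdot,x_n+\cdot)$, as in Lemma 2(iii). By parts (a)–(c), $U$ is comparable to $h(\zeta+\ell)$, and
$$U\sim\alpha(\xi)(\zeta+\ell)e^{-\zeta-\ell}\quad\text{uniformly as }\ell\to\infty.$$
So a translate of $U$ belongs to $\mathcal E_\xi$, and $\mathcal E_\xi$ has exactly one element.

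By uniqueness, this element is invariant under all space-time translations that preserve $\ell$. It therefore has the form $\Phi_\xi(\ell)$. Applying Lemma 8(2) to $U_1=\Phi_\xi(\ell+s)$ and $U_2=\Phi_\xi(\ell)$, with $s>0$, shows that $\Phi_\xi$ is nonincreasing. Every subsequential limit has now been identified, so (7.1) implies
$$u(t_n,x_n)\to\Phi_\xi\bigl(\zeta-\log\alpha(\xi)\bigr)=:\Xi(\xi,\zeta). \tag{7.2}$$

Next let $t_n\to\infty$, with $x_n$ arbitrary. If $z(t_n,x_n)\to+\infty$, then $u(t_n,x_n)\to0$ by (a). If $z(t_n,x_n)\to-\infty$, then every limit of the translates has positive infimum, by (iii) and because $z$ is Lipschitz on $\{t\ge1\}$. So $u(t_n,x_n)\to\theta$ by Lemma 8(3). Accordingly, set $\Xi(\xi,+\infty)=0$ and $\Xi(\xi,-\infty)=\theta$.

The function $\Xi$ is continuous on $S^{d-1}\times[-\infty,\infty]$. To see this, let $(\xi_n,\zeta_n)\to(\xi,\zeta)$ with $\zeta_n$ finite. By (7.2) we can choose $t_n\ge n$ and $x_n$ with
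$$|x_n/t_n-v_{\xi_n}|+|z(t_n,x_n)-\zeta_n|+|u(t_n,x_n)-\Xi(\xi_n,\zeta_n)|\le1/n .$$
Then $u(t_n,x_n)\to\Xi(\xi,\zeta)$, so $\Xi(\xi_n,\zeta_n)\to\Xi(\xi,\zeta)$. In particular, $\Phi_\xi(-\infty)=\theta$.

Finally, take any $t_n\to\infty$ and any $x_n$. Put $\xi_n=\xi(t_n,x_n)$ and $z_n=z(t_n,x_n)$. Along a subsequence, $(\xi_n,z_n)\to(\xi,\zeta)\in S^{d-1}\times[-\infty,\infty]$. If $\zeta$ is finite, then $L(x_n/t_n)\to0$, so $x_n/t_n\to v_\xi$. In every case, $u(t_n,x_n)$ and $\Xi(\xi_n,z_n)$ both tend to $\Xi(\xi,\zeta)$. This proves the uniform convergence. ∎

## References

1. D. Finkelshtein, Yu. Kondratiev, P. Tkachov, *Traveling waves and long-time behavior in a doubly nonlocal Fisher–KPP equation*, arXiv:1508.02215.
2. D. Finkelshtein, Yu. Kondratiev, P. Tkachov, *Doubly nonlocal Fisher–KPP equation: front propagation*, Appl. Anal. 100 (2021).
3. D. Finkelshtein, Yu. Kondratiev, P. Tkachov, *Doubly nonlocal Fisher–KPP equation: speeds and uniqueness of traveling waves*, J. Math. Anal. Appl. 475 (2019).
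4. B. Perthame, P. E. Souganidis, *Front propagation for a jump process model arising in spatial ecology*, Discrete Contin. Dyn. Syst. 13 (2005).
5. M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983).
6. J. Gärtner, *Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities*, Math. Nachr. 105 (1982).
7. J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, *Sharp large time behaviour in N-dimensional Fisher–KPP equations*, Discrete Contin. Dyn. Syst. 39 (2019).
8. B. Shabani, *Logarithmic Bramson correction for multi-dimensional periodic Fisher–KPP equations*, arXiv:1910.08178.
9. C. Graham, *The Bramson correction for integro-differential Fisher–KPP equations*, Commun. Math. Sci. 20 (2022).
10. J.-M. Roquejoffre, *The Dynamics of Front Propagation in Nonlocal Reaction–Diffusion Equations*, Springer, 2024.
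11. J.-M. Roquejoffre, M. Zhang, *Large time behaviour in the multidimensional nonlocal Fisher–KPP equation*, arXiv:2609.32051.
12. F. Hamel, L. Ryzhik, *On the nonlocal Fisher–KPP equation: steady states, spreading speed and global bounds*, Nonlinearity 27 (2014).
13. S. Penington, *The spreading speed of solutions of the non-local Fisher–KPP equation*, J. Funct. Anal. 275 (2018).
14. E. Bouin, C. Henderson, L. Ryzhik, *The Bramson delay in the non-local Fisher–KPP equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020).
15. C. Kuehn, P. Tkachov, *Pattern formation in the doubly-nonlocal Fisher–KPP equation*, arXiv:1805.02116.
16. F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher–KPP equations*, Netw. Heterog. Media 8 (2013).
17. J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *Convergence to a single wave in the Fisher–KPP equation*, Chinese Ann. Math. Ser. B 38 (2017).
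18. S. Lalley, T. Sellke, *A conditional limit theorem for the frontier of a branching Brownian motion*, Ann. Probab. 15 (1987).
19. J. Berestycki, É. Brunet, B. Derrida, *A new approach to computing the asymptotics of the position of Fisher–KPP fronts*, EPL 122 (2018).
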